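\documentclass[reqno,11pt]{amsproc}

\usepackage{tikz}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbf G}
\newcommand{\N}{\mathbf N}
\newcommand{\E}{\mathbf E}
\newcommand{\K}{\mathbf K}

\DeclareTextFontCommand{\emph}{\bfseries\em}

\begin{document}

\title[Manifolds of Stable Equilibria by Elementary Means]
{Manifolds of Stable Equilibria in \\ Kuramoto Networks by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of D.~Sclosa: the stable equilibria of the
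Kuramoto model on a connected graph can fill a manifold of any prescribed
dimension. We show by a direct estimate that the Euclidean distance from each
point of the manifold does not increase along nearby solutions. This uses only
calculus, and replaces both the spectral computation and the bifurcation theory
of the original proof. The same estimate gives planar graphs with an entire
torus of stable equilibria, in every dimension.
\end{abstract}

\maketitle

\section{Introduction.}
Let~$\G$ be a finite simple graph on the vertices~$1,\ldots,n$, and write~$\N(j)$
for the neighborhood of~$j$. The \emph{Kuramoto model} on~$\G$ is the system
\begin{equation} \label{eq:main}
	\dot\theta_j = \sum_{k\in\N(j)} \sin(\theta_k-\theta_j),
	\qquad j=1,\ldots,n,
\end{equation}
whose unknowns are \emph{phases}~$\theta_j\in\T=\R/2\pi\Z$.
An equilibrium is \emph{stable} if it is so in the sense of Lyapunov.
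Rotating all phases by one angle turns a stable equilibrium into another, and we
call the two \emph{equivalent}.

Stable equilibria other than synchrony have been studied on rings~\cite{WSG}, on
planar graphs~\cite{DCJ}, and on sparse graphs~\cite{SE}. For planar graphs,
R.~Delabays, T.~Coletta and P.~Jacquod~\cite{DCJ} conjectured a finite bound on
their number up to equivalence. D.~Sclosa disproved the conjecture and
established the following result~\cite[Theorem~1.1]{S}, of which we give a new proof.

\begin{theorem} \label{thm:main}
Let~$d\geq 1$. On some connected graph, the set of stable equilibria
of~\eqref{eq:main} contains a $d$-dimensional manifold.
\end{theorem}

Our graphs are planar, so we also recover the counterexample to the conjecture,
shown in Figure~\ref{fig:eye}.

\begin{corollary} \label{cor:planar}
For every~$d\geq1$, some connected planar graph has a $d$-dimensional manifold of
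pairwise non-equivalent stable equilibria. For~$d=1$ one can take the eye graph.
\end{corollary}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \k in {0,...,5} {
	\draw[thick] ({60*\k}:2.8) -- ({60*\k+60}:2.8);
	\draw[thick] ({60*\k+90}:1) -- ({60*\k+150}:1);
	\fill ({60*\k}:2.8) circle (0.07);
	\fill ({60*\k+90}:1) circle (0.07);
}
\draw[dashed] (0:2.8) -- (90:1) -- (180:2.8) -- (270:1) -- cycle;
\node[right] at (0:2.8) {$(1,0)$};
\node[left] at (180:2.8) {$(1,3)$};
\node[above] at (90:1) {$(2,0)$};
\node[below] at (270:1) {$(2,3)$};
\end{tikzpicture}
\caption{The \emph{eye graph} of~\cite{S}: two hexagons (solid) and a link
(dashed). Reading the polar angle of each vertex as its phase gives a stable
equilibrium. It remains one when the inner hexagon is turned slightly.}
\label{fig:eye}
\end{figure}

The building blocks come from~\cite{S}: hexagons with evenly spaced phases, joined
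through pairs of opposite vertices. We only arrange them in a chain instead of a
star. The proof in~\cite{S} has three steps. A lemma on balanced configurations
produces a torus of equilibria. The spectrum of the Jacobian is then computed at
one point and followed by continuity. Finally, since zero is an eigenvalue of
multiplicity~$d$, Shoshitaishvili's theorem~\cite{Sh} is invoked to pass from the
spectrum to stability. We know of no other proof. The last step could instead be
based on the stability of local minima of an analytic energy~\cite{AK}, but that
result rests on the \L ojasiewicz inequality. Later work relates stability to the
block decomposition of the graph~\cite{S2}, and gives algebraic criteria for
continua of equilibria~\cite{HSS}.

Here all three steps are replaced by one inequality, and no outside result is
needed. In Section~\ref{sec:criterion} we differentiate the squared distance from
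a given configuration, which gives a sum with one term for each edge. If the sum
has the right sign, the configuration is at once an equilibrium and stable. This
is the most basic case of Lyapunov's direct method. Quadratic Lyapunov functions
are applied to synchrony in~\cite{JMB}, and the sign condition is a non-strict
form of what game theorists call variational stability~\cite{MZ}.

In Section~\ref{sec:hexagons} we verify the inequality. Edges with phase
difference less than~$\pi/2$ cause no trouble, as is well known (see~\cite{SE}),
but some of our edges have a larger difference. The new observation is that the
four edges between two hexagons add up to a mixed second difference, which the
hexagons absorb. This proves Theorem~\ref{thm:main}. We then show that the same
estimate gives entire tori of stable equilibria. Such tori were found in~\cite{S}
in dimension two, from numerically computed eigenvalues.

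\section{A Criterion for Stability.} \label{sec:criterion}
Fix any~$\theta^*\in\T^n$, not assumed to be an equilibrium. For~$u\in\R^n$
let~$\|u\|$ be the Euclidean norm, and put
\begin{equation} \label{eq:D}
	D(u) = \sum_{jk\in\E(\G)} (u_k-u_j)\,\sin(\theta^*_k-\theta^*_j+u_k-u_j).
\end{equation}
The sum has one term for each edge, and the term does not depend on the order of
the endpoints.

\begin{lemma} \label{lem:criterion}
If there is~$r>0$ such that~$D(u)\geq0$ whenever~$\|u\|<r$, then~$\theta^*$ is a
stable equilibrium.
\end{lemma}
\begin{proof}
Write a solution as~$\theta(t)=\theta^*+u(t)$ with~$u(t)\in\R^n$. Pairing the two
ends of each edge gives
\[
	\frac12\frac{d}{dt}\|u\|^2
	= \sum_j \sum_{k\in\N(j)} u_j \sin(\theta_k-\theta_j) = -D(u).
\]
Hence~$\|u(0)\|<r$ implies~$\|u(t)\|\leq\|u(0)\|$ for all~$t\geq0$.
The case~$u(0)=0$ says that~$\theta^*$ is an equilibrium, and the general case
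says that it is stable.
\end{proof}

\section{Hexagons and Manifolds of Stable Equilibria.} \label{sec:hexagons}
Let~$\G_d$ have vertices~$(p,k)$, where~$1\leq p\leq d$ and~$k\in\Z/6\Z$. The six
edges from~$(p,k)$ to~$(p,k+1)$ form the $p$-th \emph{hexagon}, and we
call~$(p,0)$ and~$(p,3)$ its \emph{poles}. For~$p<d$, join both poles of
hexagon~$p$ to both poles of hexagon~$p+1$. These four edges form the $p$-th
\emph{link}. The graph~$\G_d$ is connected, and~$\G_2$ is the eye graph.
For~$\alpha\in\T^d$ define the configuration
\[
	\theta^\alpha_{p,k} = \alpha_p + k\pi/3.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map~$\alpha\mapsto\theta^\alpha$ is an embedding of~$\T^d$, and the set
\[
	U = \{\alpha\in\T^d : |\cos(\alpha_{p+1}-\alpha_p)|<1/6 \text{ for all } p<d\}
\]
is open and contains~$(p\pi/2)_p$. So it suffices to check that
Lemma~\ref{lem:criterion} applies to~$\theta^*=\theta^\alpha$ for
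every~$\alpha\in U$.

Choose~$c\in[0,1/6)$ with~$|\cos(\alpha_{p+1}-\alpha_p)|\leq c$ for all~$p<d$, and
then~$\varepsilon\in(0,1/2)$ with
\begin{equation} \label{eq:epsilon}
	2c+3\varepsilon \leq \frac{1-2\varepsilon}{3}.
\end{equation}
Let~$\|u\|<\varepsilon/2$, so that any two entries of~$u$ differ by less
than~$\varepsilon$, and put~$x_p=u_{p,3}-u_{p,0}$. Denote by~$H_p$ and~$L_p$ the
contributions to~\eqref{eq:D} of the $p$-th hexagon and the $p$-th link.

\smallskip\noindent\textit{Hexagons.}
The numbers~$t_k=u_{p,k+1}-u_{p,k}$ have sum zero, and the derivative of the sine
is at least~$1/2-\varepsilon$ within distance~$\varepsilon$ of~$\pi/3$. Therefore
\begin{equation} \label{eq:hexagon}
	H_p = \sum_k t_k\Big(\sin\big(\tfrac\pi3+t_k\big)-\sin\tfrac\pi3\Big)
	\geq \big(\tfrac12-\varepsilon\big)\sum_k t_k^2
	\geq \frac{1-2\varepsilon}{3}\,x_p^2.
\end{equation}
The last step is the Cauchy--Schwarz inequality
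for~$2x_p=t_0+t_1+t_2-t_3-t_4-t_5$.

\smallskip\noindent\textit{Links.}
Write~$a_k=u_{p,k}$, $b_k=u_{p+1,k}$, $\delta=\alpha_{p+1}-\alpha_p$,
and~$g(t)=t\sin(\delta+t)$. In~$\theta^\alpha$ the two poles of a hexagon differ in
phase by~$\pi$, so
\begin{align*}
	L_p &= g(b_0-a_0)-g(b_3-a_0)-g(b_0-a_3)+g(b_3-a_3) \\
	&= -\int_{a_0}^{a_3}\!\int_{b_0}^{b_3} g''(b-a)\,db\,da.
\end{align*}
For~$|t|\leq\varepsilon$ we
have~$|g''(t)|=|2\cos(\delta+t)-t\sin(\delta+t)|\leq 2c+3\varepsilon$. Thus
\begin{equation} \label{eq:link}
	|L_p| \leq (2c+3\varepsilon)\,|x_p x_{p+1}|.
\end{equation}

\smallskip
Since~$\sum_{p<d}|x_px_{p+1}|\leq\sum_p x_p^2$, the
bounds~\eqref{eq:epsilon}--\eqref{eq:link}
give~$\sum_{p<d}|L_p|\leq\sum_p H_p$. Hence~$D(u)\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
Suppose that~$\G_d$ is drawn in the plane so that its last hexagon bounds a face,
as is possible for~$d=1$. The next link is a $4$-cycle passing alternately through
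the old and the new poles. Draw it in that face, and draw the new hexagon inside it
as two arcs between the new poles, as in Figure~\ref{fig:eye}. These arcs bound a
face. By induction, every~$\G_d$ is planar.

Now take~$\G_{d+1}$ and the stable equilibria~$\theta^\alpha$ with~$\alpha\in U$
and~$\alpha_1=\pi/2$. They form a $d$-dimensional manifold. No two are equivalent,
because they all have the same phase at the vertex~$(1,0)$.
\end{proof}

\subsection{Stable Tori.}
The restriction on~$\alpha$ disappears if there are enough hexagons for each link.
Let~$\K$ be a connected graph on~$1,\ldots,d$ with maximum degree~$\Delta$, and
let~$m\geq1$. Replace each vertex~$p$ of~$\K$ by~$m$ copies of the $p$-th hexagon
that share their poles and are otherwise disjoint. Replace each edge of~$\K$ by a
link. Call the result~$\G(\K,m)$, and let~$\theta^\alpha$ assign the
phase~$\alpha_p+k\pi/3$ to every copy of~$(p,k)$. The idea of gluing hexagons at
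their poles is also taken from~\cite{S}.

\begin{proposition} \label{prop:tori}
If~$3\Delta\,|\cos(\alpha_q-\alpha_p)|<m$ for every edge~$pq$ of~$\K$,
then~$\theta^\alpha$ is a stable equilibrium on~$\G(\K,m)$.
\end{proposition}
\begin{proof}
Let~$c$ be the largest of the numbers~$|\cos(\alpha_q-\alpha_p)|$ over the edges
of~$\K$, or zero if there are none. For any~$\varepsilon\in(0,1/2)$
and~$\|u\|<\varepsilon/2$, the estimates~\eqref{eq:hexagon} and~\eqref{eq:link}
hold for each hexagon and each link. Using~$2|x_px_q|\leq x_p^2+x_q^2$ we obtain
\[
	D(u) \geq \Big( \frac{m(1-2\varepsilon)}{3}-\frac{\Delta(2c+3\varepsilon)}{2} \Big)
	\sum_p x_p^2.
\]
As~$3\Delta c<m$, the coefficient is positive for small~$\varepsilon$, and
Lemma~\ref{lem:criterion} applies.
\end{proof}

If~$\K$ is a path and~$m=7$, the hypothesis holds for every~$\alpha$. The graph is
planar by the induction above, with~$2m$ arcs in place of two. So for every~$d$
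there is a connected planar graph on~$30d$ vertices with a whole $d$-dimensional
torus of stable equilibria.

Proposition~\ref{prop:tori} also covers examples from~\cite{S}. A star with~$m=1$
gives the graphs of the original proof of Theorem~\ref{thm:main}. A single edge
with~$m=4$ gives the $36$-vertex graph~$\mathbf H_{36}$, whose stable torus is
thus obtained without numerics.

\begin{remark}
On the eye graph, where~$\Delta=m=1$, the proposition gives stability
for~$|\cos\beta|<1/3$, with~$\beta=\alpha_2-\alpha_1$. The constant is best
possible. Indeed, the Jacobian~$J$ of~\eqref{eq:main} at~$\theta^\alpha$ is
symmetric, and
\[
	u^{\mathsf T}Ju
	= -\sum_{jk\in\E(\G_2)}\cos(\theta^\alpha_k-\theta^\alpha_j)\,(u_k-u_j)^2.
\]
Let~$u$ equal~$(0,1,2,3,2,1)/3$ on the first hexagon, and the same vector times the
sign of~$\cos\beta$ on the second. Then~$u^{\mathsf T}Ju=2|\cos\beta|-2/3$.
For~$|\cos\beta|>1/3$ the matrix~$J$ therefore has a positive eigenvalue,
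and~$\theta^\alpha$ is not stable.
\end{remark}

\end{document}
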